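\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ft}{\operatorname{ft}^{\mathrm{trop}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Tropicalized quartics and distances to cycles]{Tropicalized quartics and distances to cycles in tropical curves of genus $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
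Hahn, Markwig, Ren and Tyomkin proved that a maximal tropical curve of genus $3$ is a faithfully tropicalized quartic in a tropical plane if and only if it is not the skeleton of a hyperelliptic curve. We give a short proof of both directions.

The proof rests on one formula: the valuation of the differential whose residues run along a cycle of the skeleton equals the distance to that cycle, wherever the shortest path is unique. These differentials, together with one more for each loop, give the embedding. The argument needs no Newton subdivisions and no computer calculations, and it applies to every algebraic curve with the given skeleton.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and context}
A curve over a non-archimedean field gives rise to two kinds of metric graphs. Its minimal skeleton is intrinsic, while its tropicalization depends on a choice of coordinates. The tropicalization is called \emph{faithful} if the skeleton maps into it injectively.

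Faithful coordinates always exist \cite{BPR16}, and for Mumford curves one can even make the tropicalization smooth \cite{Jell}. It is harder to find such coordinates in a prescribed linear system. In genus $g\ge2$, Kawaguchi and Yamaki \cite{KY} find them in every complete linear system of degree at least $3g-1$. The canonical system lies below this range.

\subsection{The question}
In genus $3$, canonical curves are plane quartics, and one asks which metric graphs are faithfully tropicalized quartics. Brodsky, Joswig, Morrison and Sturmfels \cite{BJMS} computed the graphs that come from smooth tropical quartics in $\RR^2$, and found that open regions of the moduli space are missed. Hahn, Markwig, Ren and Tyomkin \cite{HMRT} allowed linear modifications of $\RR^2$ and settled the question for all maximal tropical curves.

Their proof starts from the computation in \cite{BJMS}. It divides the remaining curves according to inequalities between edge lengths, and gives a Newton subdivision and a quartic with prescribed cancellations for each region. Their converse uses the realizability theorem for tropical canonical divisors of \cite{MUW}. Related work treats skeleta of type $K_4$ \cite{CJ}, canonical curves degenerating to graph curves \cite{Man}, and smooth tropical complete intersections of genus $3$ \cite{Suk}. We know of no other proof of the theorems of \cite{HMRT}. Here we ask whether the right coordinates can be read off directly from the graph.

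\subsection{The results}
We keep the terminology of \cite{HMRT}. A tropical curve is \emph{maximal} if it is trivalent with all vertices of genus $0$. It is \emph{realizably hyperelliptic}, or \emph{rh}, if it is the minimal skeleton of a hyperelliptic curve. The first assertion below is \cite[Theorem~1.1]{HMRT}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a maximal non-rh tropical curve of genus $3$. Then $\Gamma$, with unbounded trees attached, is a faithfully tropicalized quartic in a linear modification of $\RR^2$.

More precisely, every curve $C$ with minimal skeleton $\Gamma$ is a plane quartic, and there is a linear embedding $\PP^2\hookrightarrow\PP^n$, $n\le5$, with the following property. The skeleton $\Gamma$ maps isometrically onto a subgraph of $\Trop(C)\subset\RR^n$, and the rest of $\Trop(C)$ consists of finitely many disjoint trees, each attached at one point.
\end{theorem}

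For a cycle $Z\subset\Gamma$, let $\omega_Z$ be the regular differential with residue $1$ along the edges of $Z$ and residue $0$ along all others. Its valuation is $\dist(\,\cdot\,,Z)$ wherever the shortest path to $Z$ is unique (Lemma~\ref{lem:dist}). If $\Gamma$ is non-rh, these distances locate a point of $\Gamma$ up to the reflection of a loop. One further differential per loop removes this ambiguity (Lemma~\ref{lem:loop}). Unlike \cite{HMRT}, we do not write down the coefficients of a quartic. We specify the coordinates instead, by linear conditions that make sense on any $C$.

The same formula gives the converse, \cite[Theorem~1.2]{HMRT}, in a few lines.

\begin{theorem}\label{thm:converse}
Let $C$ be a curve of genus $3$ whose minimal skeleton is maximal and rh. Then no morphism $C\to\PP^n$ of degree $4$ has a faithful tropicalization.
\end{theorem}

Several ingredients have a history. The forms $\omega_Z$ are the classical differentials of a Mumford curve \cite{GP}, which Morrison and Ren \cite{MR} use to compute canonical embeddings. Distance functions to cycles appear in Zharkov's construction of tropical theta characteristics \cite{Zha}. Baker and Nicaise \cite[\S3.5]{BN} construct differentials whose valuation is minimal exactly on a cycle. The study of slopes at an extremum occurs there and in \cite[\S4]{HMRT}, and the constraints that residues put on slopes are central to \cite{MUW,TT}. What we add is the use of the distance formula to choose coordinates. The proofs rely only on the general facts stated in Section~\ref{sec:prelim}.

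\section{Preliminaries}\label{sec:prelim}

The ground field $K$ is algebraically closed and complete for a nontrivial valuation $\val$, with residue characteristic $0$. Edge lengths lie in the value group, which may be all of $\RR$. For Puiseux series, see Remark~\ref{rem:puiseux}. Algebraic curves are smooth, projective and connected. Every maximal tropical curve is the minimal skeleton of a curve over $K$ \cite[Theorem~3.24]{ABBR1}.

\subsection{Maximal tropical curves of genus $3$}
A \emph{cycle} is an embedded circle. A \emph{lollipop} consists of a loop and the bridge leading to it. The other endpoint of the bridge is the \emph{foot}, which we do not count as part of the lollipop. Deleting all lollipops leaves the \emph{core}. We write $r_Z$ for the distance from a cycle $Z$ to the core, so $r_Z=0$ unless $Z$ is a loop.

Figure~\ref{fig:types} shows the five connected trivalent graphs of genus $3$. We sort them into three families and choose \emph{distinguished cycles} in each.
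\begin{itemize}[leftmargin=*]
\item In the complete graph $K_4$, we distinguish the four triangles.
\item A \emph{tripod} consists of three lollipops with a common foot. We distinguish the three loops.
\item A \emph{necklace} consists of two \emph{beads} joined by edges $c$ and $d$ of lengths $|c|\le|d|$. A bead is either a lollipop, with $c$ and $d$ attached to its foot, or a \emph{banana} (two vertices joined by two edges), with $c$ and $d$ attached to different vertices. The cycles are the cycles $\alpha,\beta$ of the beads and the \emph{long} cycles, which consist of $c$, $d$ and one edge of each banana. We distinguish $\alpha$, $\beta$ and two long cycles $\gamma,\gamma'$ with no banana edge in common. If there is no banana, then $\gamma=\gamma'$.
\end{itemize}
A necklace is \emph{symmetric} if $|c|=|d|$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75,every node/.style={font=\scriptsize}]
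\draw (0,-.8)--(2,-.8)--(1,.9)--cycle (0,-.8)--(1,-.2)--(2,-.8) (1,-.2)--(1,.9);
\begin{scope}[xshift=3.4cm]
\draw (0,0) ellipse (.4 and .7) (1.8,0) ellipse (.4 and .7);
\draw (0,.7)--node[above]{$c$}(1.8,.7) (0,-.7)--node[below]{$d$}(1.8,-.7);
\node at (0,0){$\alpha$}; \node at (1.8,0){$\beta$};
\end{scope}
\begin{scope}[xshift=7cm]
\draw (0,0) ellipse (.4 and .7) (2.4,0) circle (.4) (1.5,0)--(2,0);
\draw (0,.7)--node[above]{$c$}(1.5,0)--node[below]{$d$}(0,-.7);
\node at (0,0){$\alpha$}; \node at (2.4,0){$\beta$};
\end{scope}
\begin{scope}[xshift=11.2cm]
\draw (0,0) circle (.4) (.4,0)--(.9,0) (1.5,0) circle (.6) (2.1,0)--(2.6,0) (3,0) circle (.4);
\node at (0,0){$\alpha$}; \node at (3,0){$\beta$};
\node[above] at (1.5,.6){$c$}; \node[below] at (1.5,-.6){$d$};
\end{scope}
\begin{scope}[xshift=16.6cm]
\foreach \a in {30,150,270} {\draw (0,0)--(\a:.5) (\a:.85) circle (.35);}
\end{scope}
\end{tikzpicture}
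\caption{The graph $K_4$, the three necklaces, and the tripod.}\label{fig:types}
\end{figure}

\begin{lemma}\label{lem:rh}
Symmetric necklaces are rh.
\end{lemma}

\begin{proof}
This is a case of \cite[Theorem~4.13]{ABBR2}; we recall the construction. Take the double cover of $\PP^1$ branched at eight points spanning a trivalent tree. A bounded edge of the tree has two preimages of the same length if it splits the branch points into even sets, and one preimage of half the length otherwise. Choose a central edge of length $|c|$ with splitting $4+4$. On either side, the further splitting $2+2$ produces a banana and $1+(1+2)$ produces a lollipop. The other four bounded edges of the tree give the beads arbitrary edge lengths.
\end{proof}

\subsection{Differentials on the skeleton}
Let $C$ be a curve whose minimal skeleton $\Gamma\subset C^{\an}$ is maximal of genus $3$, and let $\tau\colon C^{\an}\to\Gamma$ be the retraction. A point $z$ lies \emph{over} $x$ if $\tau(z)=x$. The components of $\tau^{-1}(x)\setminus\{x\}$ are open discs, the \emph{discs at $x$}. A \emph{form} is a nonzero element of $H^0(C,\Omega^1_C)$. Each form has four zeros, which we always count with multiplicity.

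For a form $\omega$ and $z\in C^{\an}$, put $\varphi_\omega(z)=\val(\omega/\sigma)(z)$, where $\sigma$ generates the relative dualizing sheaf of the stable model near the reduction of $z$. Then $\varphi_\omega-\varphi_{\omega'}=\val(\omega/\omega')$, and $\varphi_\omega$ is continuous and piecewise linear with integer slopes on $\Gamma$. We use the following standard facts. See \cite[\S2]{KRZB} for (a) and (b), \cite[Theorem~5.15]{BPR13} for (c) and (d), and \cite[\S2.4 and Theorem~3.1.1]{TT} for (e).

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Over an oriented open edge $(0,L)$ lies an annulus, with a coordinate $u$ such that $\val u=t$ over the point $t$. If $\omega=\sum_{m\in\mathbb Z}a_mu^m\,\frac{du}{u}$ there, then
\[\varphi_\omega(t)=\min_m\,(\val a_m+mt).\]
So $\varphi_\omega$ is concave on the edge, and the slope $m$ can occur only if $a_m\ne0$.
\item (Slope formula.) If $x\in\Gamma$ has valence $\nu$, the number of zeros of $\omega$ over $x$ is $\nu-2$ minus the sum of the outgoing slopes of $\varphi_\omega|_\Gamma$ at $x$. In particular, this sum is at most $\nu-2$.
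\item If $z$ lies over $x$, then $\varphi_\omega(z)=\varphi_\omega(x)+\delta_\omega(z)$, where
\[\delta_\omega(z)=\sum_p\length\bigl([x,z]\cap[x,p]\bigr)\ge0\]
and $p$ runs through the zeros of $\omega$ over $x$.
\item The directions in $C^{\an}$ at a vertex $x$ are the points of a projective line over the residue field. If $f$ is a rational function with $\val f(x)=0$, the outgoing slopes of $\val f$ are the orders of the reduction of $f$ at these points.
\item (Residue theorem.) The coefficient $a_0$ in (a) depends only on the oriented edge and changes sign with the orientation. The outgoing residues $a_0$ at a vertex add up to zero. Hence they define a linear map $\res\colon H^0(C,\Omega^1_C)\to H_1(\Gamma,K)$.
\end{enumerate}

\subsection{Modifications and faithful tropicalization}\label{subsec:faithful}
A morphism $C\to\PP^n$ whose image meets the torus gives a map $h$ to $\RR^n$, by applying $-\val$ to the affine coordinates. It is defined on $C^{\an}$ away from the coordinate hyperplanes, and we tacitly omit the points where it is undefined. Its image is $\Trop(C)$, which carries the lattice length. The tropicalization is \emph{faithful} if $h|_\Gamma$ is injective. A morphism that factors through $\PP^1$ is never faithful, because $(\PP^1)^{\an}$ contains no circle.

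If the morphism is given by forms $\omega_0,\dots,\omega_n$, then
\[h=(\varphi_{\omega_0}-\varphi_{\omega_1},\dots,\varphi_{\omega_0}-\varphi_{\omega_n}).\]
Thus $h(z)$ records the numbers $\varphi_{\omega_i}(z)$ up to a common constant. Suppose that $C$ is not hyperelliptic and that $\omega_0,\omega_1,\omega_2$ form a basis. These three forms embed $C$ as a plane quartic, and each further coordinate is an affine linear function on that plane. The tropicalization of the plane, re-embedded by these functions, is a \emph{linear modification} of $\RR^2$ in the sense of \cite{HMRT}, and it contains $\Trop(C)$.

\section{Constructing faithful coordinates}

\subsection{The differentials}

\subsubsection{Distances from residues}
A cycle $Z$ is \emph{ambiguous} at $x\in\Gamma$ if there is more than one shortest path from $x$ to $Z$. Otherwise it is \emph{unambiguous} at $x$; this includes the case $x\in Z$.

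\begin{lemma}\label{lem:dist}
The map $\res$ is an isomorphism. For a cycle $Z$ with either orientation, put $\omega_Z=\res^{-1}(Z)$ and $\varphi_Z=\varphi_{\omega_Z}$. If $z$ lies over $x$, then
\[\varphi_Z(z)\ge\dist(x,Z).\]
If $Z$ is unambiguous at $x$, then equality holds and $\omega_Z$ has no zero over $x$.
\end{lemma}

\begin{proof}
Let $\omega$ be a form. At a minimum of $\varphi_\omega|_\Gamma$, the outgoing slopes are nonnegative integers, so one of them is $0$ by (b). By (a), the minimum is then the valuation of a nonzero residue. Hence $\res$ is injective, and it is bijective since both spaces have dimension $3$. It also follows that $\min_\Gamma\varphi_Z=0$. As $\varphi_Z\le0$ on $Z$ by (a), we get $\varphi_Z=0$ on $Z$.

Write $D=\dist(\,\cdot\,,Z)$. At a point of $\Gamma\setminus Z$, no outgoing slope of $\varphi_Z$ is $0$ by (a), so some outgoing slope is at most $-1$ by (b). For $0<\lambda<1$, the function $\varphi_Z-\lambda D$ on $\Gamma$ therefore takes its minimum on $Z$. Letting $\lambda\to1$ gives $\varphi_Z\ge D$ on $\Gamma$.

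Now let $y\in\Gamma$ be a point of valence $\nu$ at which $Z$ is unambiguous and $\varphi_Z(y)=D(y)$. The outgoing slopes of $D$ at $y$ are all $1$, apart from a single $-1$ if $y\notin Z$, or two zeros if $y\in Z$. In both cases they add up to $\nu-2$. Each outgoing slope of $\varphi_Z$ is at least that of $D$. By (b), the slopes agree and there is no zero over $y$. In particular $\varphi_Z=D$ near $y$.

If $Z$ is unambiguous at $x$, it is unambiguous along the whole shortest path from $x$ to $Z$. On this path the set $\{\varphi_Z=D\}$ is thus open, closed and nonempty, so it contains $x$. Finally, (c) carries the assertions from $x$ to $z$.
\end{proof}

\emph{For the rest of this section, $\Gamma$ is not a symmetric necklace.} Then every cycle is unambiguous at the foot of a lollipop. For the tripod this is clear. In a necklace, the long cycles contain the foot, and the only shortest path to the other bead runs along $c$. Consequently,
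\begin{equation}\label{eq:lolli}
\text{on a lollipop, a cycle can be ambiguous only at the midpoint of the loop.}
\end{equation}

\subsubsection{Opening a loop}
Distances to cycles are invariant under the reflection of a loop. The next lemma provides a form that breaks this symmetry.

\begin{lemma}\label{lem:loop}
Let $\alpha$ be a loop with vertex $v$, parametrized by $[0,L]$. There is a form $\eta=\eta_\alpha$ such that $\varphi_\eta$ has slope $2$ along the bridge towards $v$, and
\[\varphi_\eta(t)=\varphi_\eta(v)+\min\{t,\,2(L-t)\}\quad\text{on }\alpha.\]
It has three zeros over the point $2L/3$ of $\alpha$, and its fourth zero does not lie over this lollipop.
\end{lemma}

\begin{proof}
Let $(Y,Y')$ be the other two loops if $\Gamma$ is a tripod, and $(\gamma,\beta)$ if $\Gamma$ is a necklace. Every combination of $\omega_Y$ and $\omega_{Y'}$ has $a_0=0$ on the annulus over $\alpha$. Let $\eta$ be a nonzero combination that also has $a_{-1}=0$ there.

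We first bound the slope of $\varphi_\eta$ on the bridge. Let $o$ be the foot, and let $f$ be $\omega_Y/\omega_{Y'}$, scaled so that $\val f(o)=0$. By Lemma~\ref{lem:dist}, $\val f$ has slope $0$ along the bridge and into all discs at $o$. Along the other two edges at $o$ its slopes are $k$ and $-k$, where $k=2$ for the tripod and $k=1$ for a necklace. By (d), the reduction of $f$ is $\xi^k$ in a suitable coordinate $\xi$, and the bridge corresponds to a point $\xi\ne0,\infty$. After scaling, $\eta/\omega_{Y'}$ reduces to a nonzero function $\lambda\xi^k+\mu$, whose order at that point is at most $1$. Since $\varphi_{Y'}$ leaves $o$ along the bridge with slope $1$, the function $\varphi_\eta$ does so with slope at most $2$. By concavity, it arrives at $v$ with a slope $s\le2$.

On the loop, $\varphi_\eta$ is concave, has equal values at $0$ and $L$, and avoids the slopes $0$ and $-1$. Its two outgoing slopes at $v$ along the loop therefore satisfy $s_1\ge1$ and $s_2\ge2$. By (b) we have $s_1+s_2-s\le1$, which forces $(s_1,s_2,s)=(1,2,2)$. So the slope is $2$ on the whole bridge, and the only slopes on $[0,L]$ are $1$ and $-2$. This gives the formula, and (b) locates the zeros.
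\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix a set of cycles containing the distinguished ones. Let $h$ be given by the forms $\omega_Z$ for these cycles and the forms $\eta_\alpha$ for all loops. We start with an observation about the graph.

\begin{lemma}\label{lem:edge}
Let $e$ be an edge of the core. One can name its endpoints $v,w$ and choose distinguished cycles $Z,Z'$ not containing $e$ such that:
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item $Z$ is unambiguous at $v$, and $\dist(v,Z)<\dist(w,Z)$;
\item $Z'$ is unambiguous at $w$, and either $\dist(w,Z')<\dist(v,Z')$ or $v,w\in Z'$;
\item every other cycle passes through $v$ and $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $K_4$, let $Z$ and $Z'$ be the triangles opposite to $w$ and $v$, respectively. If $e$ is $c$ or $d$, let $v$ be its endpoint at the bead of $\alpha$, and take $(Z,Z')=(\alpha,\beta)$. If $e$ lies in a banana, say $\alpha$, let $v$ be its endpoint on $c$, take $Z=\beta$, and let $Z'$ be the one of $\gamma,\gamma'$ that avoids $e$. In the last two cases the assertions follow from $|c|<|d|$.
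\end{proof}

Identify $e$ with $[0,L]$, with $v$ at $0$. A path from $e$ to a cycle not containing $e$ passes through $v$ or $w$. Hence $Z$ is unambiguous on a neighbourhood of $[0,L/2]$ in $e$. In the first case of (2), the same holds for $Z'$ and $[L/2,L]$. A cycle through $v$ and $w$ is unambiguous at all $t\ne L/2$. Together with \eqref{eq:lolli}, this shows:
\begin{equation}\label{eq:amb}
\parbox{.85\linewidth}{At a point of $\Gamma$ that is not the midpoint of an edge, at most one cycle is ambiguous. On a punctured neighbourhood of a midpoint, none is.}
\end{equation}

\begin{proposition}\label{prop:faithful}
The point $h(z)$ determines $\tau(z)$. Moreover, $h$ maps $\Gamma$ isometrically onto its image.
\end{proposition}

\begin{proof}
Let $x=\tau(z)$. We use only distinguished cycles, and put $\psi_Z=\varphi_Z(z)-r_Z$. All values of and bounds on $\varphi_Z(z)$ below come from Lemma~\ref{lem:dist}.

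\emph{Step 1: lollipops.} Suppose that $x$ lies on the lollipop with loop $\alpha$, at distance $s>0$ from its foot $o$. Then
\[\varphi_\alpha(z)=\max\{r_\alpha-s,0\},\qquad \varphi_Z(z)\ge\dist(o,Z)+s\quad(Z\ne\alpha),\]
so $\psi_\alpha<0<\psi_Z$ for all $Z\ne\alpha$. If instead $x$ lies in the core, then $\psi_\alpha\ge0=\psi_Z$ for some $Z\ne\alpha$: take a cycle through $x$, or another loop in the tripod. Thus $x$ lies on the lollipop of $\alpha$ exactly when $\psi_\alpha$ is smaller than all other $\psi_Z$. This can be read from $h(z)$.

Assume that this is the case. By \eqref{eq:lolli}, the displayed inequality is an equality unless $s$ has its largest possible value. So $\varphi_Z(z)-\varphi_\alpha(z)$ increases strictly with $s$, and it determines $s$. It remains to tell apart the points $t$ and $L-t$ of the loop, for $0<t<L/2$. By Lemma~\ref{lem:loop} and (c), the number $\varphi_\eta(z)-\varphi_\alpha(z)-\varphi_\eta(v)$ equals $t$ over the first point, and is at least $\min\{L-t,2t\}>t$ over the second.

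\emph{Step 2: finding an edge of the core.} Now let $x$ lie in the core. The core of a tripod is one point, so assume that $\Gamma$ is not a tripod. Then $x$ lies on a distinguished cycle, and $\min_Z\varphi_Z(z)=0$. Hence $h(z)$ determines the numbers $\varphi_Z(z)$ themselves. It also determines which distinguished cycles contain $x$, namely those with $\varphi_Z(z)=0$.

This information yields a closed edge containing $x$, except in a necklace when $x\in\gamma\cap\gamma'=c\cup d$. In that case, note that the unique shortest path from $\alpha$ to $\beta$ runs along $c$. So $\psi_\alpha+\psi_\beta=|c|$ if $x\in c$, and $\psi_\alpha+\psi_\beta>|c|$ otherwise. Again we find a closed edge containing $x$.

\emph{Step 3: the position on the edge.} Apply Lemma~\ref{lem:edge} to this edge, let $t\in[0,L]$ be the position of $x$, and put
\[P=\varphi_Z(z)-\dist(v,Z),\qquad P'=\varphi_{Z'}(z)-\dist(w,Z').\]
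If $t\le L/2$, then $P=t\le P'$. If $t>L/2$, then $P'=L-t<P$. So $P$ and $P'$ determine $t$. This proves the first assertion.

For the second, it suffices that on each small segment of $\Gamma$ some difference of our functions has slope $\pm1$, since the derivative of $h$ is then a primitive vector. On the two halves of an edge of the core, compare $\varphi_Z$ and $\varphi_{Z'}$, respectively, with the function of a distinguished cycle containing the edge. On a loop $\alpha$ use $\varphi_Z-\varphi_\alpha$, and on its bridge use $\varphi_{\eta_\alpha}-\varphi_Z$, for any $Z\ne\alpha$.
\end{proof}

So the tropicalization is faithful, and $\Trop(C)$ is the disjoint union of the sets $T_x=h(\tau^{-1}(x))$ for $x\in\Gamma$. We check that these sets add no cycles.

\begin{proposition}\label{prop:trees}
Each $T_x$ is a tree, and all but finitely many are points.
\end{proposition}

\begin{proof}
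Call our forms $\omega_0,\dots,\omega_n$ and write $\delta_i=\delta_{\omega_i}$. Some distinguished cycle is unambiguous at $x$, so some $\delta_i$ vanishes on $\tau^{-1}(x)$. By (c), we may identify $T_x$ with the set of vectors $\delta(z)=(\delta_0(z),\dots,\delta_n(z))$ for $z$ over $x$. This set is a piecewise linear image of the finite tree spanned by $x$ and the zeros over $x$. It is a point if there are no such zeros.

Suppose that $x$ is not the midpoint of an edge. By \eqref{eq:lolli}, \eqref{eq:amb} and Lemmas~\ref{lem:dist} and~\ref{lem:loop}, at most one form, say $\omega_0$, has more than one zero over $x$. Let $T$ be the tree spanned by $x$ and the zeros of $\omega_1,\dots,\omega_n$ over $x$, and let $\rho\colon\tau^{-1}(x)\to T$ be the retraction. The numbers $\delta_1(z),\dots,\delta_n(z)$ depend only on $\rho(z)$. They also determine it: either they all vanish and $\rho(z)=x$, or $\rho(z)$ lies at distance $\delta_i(z)$ from $x$ on the path to the zero of $\omega_i$, where $\delta_i(z)$ is the largest of them. On each fibre of $\rho$ only $\delta_0$ varies, and it runs through a point or a ray. So $T_x$ is a copy of $T$ with finitely many disjoint rays attached.

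Suppose now that $x$ is a midpoint. We claim that no form has two zeros in the same disc at $x$. Each $\eta_\alpha$ has at most one zero over $x$. If $\omega_Z$ has a zero over $x$, then $x\notin Z$, and $\varphi_Z=\dist(\,\cdot\,,Z)$ near $x$ by \eqref{eq:amb}. Its slope thus changes from $1$ to $-1$. As $a_0=0$, the dominant terms at $x$ are $a_1u+a_{-1}u^{-1}$. After rescaling $u$, the two zeros reduce to the two square roots of a nonzero element, and the claim follows.

By the claim and (c), replacing $z$ by the point of $[x,z]$ at distance $s$ from $x$ replaces each $\delta_i(z)$ by $\min\{\delta_i(z),s\}$. So $T_x$ is preserved by the maps
\[\delta\longmapsto\bigl(\min\{\delta_i,\ \lambda\max\nolimits_j\delta_j\}\bigr)_i,\qquad 0\le\lambda\le1.\]
They contract the graph $T_x$ to a point, so it is a tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be a curve with minimal skeleton $\Gamma$. Since $\Gamma$ is non-rh, $C$ is not hyperelliptic, and $\Gamma$ is not a symmetric necklace by Lemma~\ref{lem:rh}. Take the forms $\omega_Z$ of the distinguished cycles and the forms $\eta_\alpha$ of the loops. The distinguished cycles span $H_1(\Gamma,K)$, so these forms embed $C$ as a quartic in a plane in $\PP^n$. In the order of Figure~\ref{fig:types}, we have $n=3,3,4,4,5$. By Propositions~\ref{prop:faithful} and~\ref{prop:trees}, $\Trop(C)$ is an isometric copy of $\Gamma$ with finitely many disjoint trees $T_x$ attached at the points $h(x)$. In the notation of \cite{HMRT}, $\ft(\Trop(C))=\Gamma$.
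\end{proof}

\begin{remark}
The modifications used in \cite{HMRT} are along binomials, and we can arrange this too. If $\Gamma$ has a loop, take the basis given by the three loops or by $\alpha,\beta,\gamma$. Each remaining form is then a combination of two basis forms. Otherwise add one cycle $Q$, so that $n=4$. For $K_4$, orient the triangles so that $Z_1+\dots+Z_4=0$, put $Q=Z_1+Z_2$, and use the basis $Z_1,Z_3,Q$. For two bananas, let $Q$ be a third long cycle and use the basis $\alpha,\beta,Q$.
\end{remark}

\begin{remark}\label{rem:puiseux}
If the edge lengths are rational, $C$ and its stable model can be chosen over a field $\mathbb C((q^{1/N}))$ \cite[Appendix~B]{Bak}. The annuli in (a) have coordinates over this field, and our forms are defined by linear conditions on the coefficients $a_m$. So the quartic and the modifications are defined over the Puiseux series.
\end{remark}

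\section{The obstruction for realizably hyperelliptic curves}

We now prove Theorem~\ref{thm:converse}. On a symmetric necklace, the distances to $\alpha$, $\beta$ and $\gamma$ do not distinguish $c$ from $d$. They also have different slopes, so taking linear combinations of the forms cannot help.

\begin{lemma}\label{lem:fold}
If $\Gamma$ is a symmetric necklace, then no tuple of forms on $C$ gives a faithful tropicalization.
\end{lemma}

\begin{proof}
For $0<t<|c|$, let $x_t\in c$ and $y_t\in d$ be the points at distance $t$ from the bead of $\alpha$. The cycles $\alpha,\beta,\gamma$ are unambiguous at both points. By Lemma~\ref{lem:dist}, at both we have
\[\varphi_\alpha=r_\alpha+t,\qquad\varphi_\beta=r_\beta+|c|-t,\qquad\varphi_\gamma=0.\]
Any form can be written as $\omega=\lambda_\alpha\omega_\alpha+\lambda_\beta\omega_\beta+\lambda_\gamma\omega_\gamma$. The three slopes are distinct, so for all but finitely many $t$ the minimum of the numbers $\val\lambda_Z+\varphi_Z(x_t)$ is attained only once. It then equals both $\varphi_\omega(x_t)$ and $\varphi_\omega(y_t)$. Hence any finite tuple of forms satisfies $h(x_t)=h(y_t)$ for some $t$.
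\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The skeleton $\Gamma$ of $C$ is also the skeleton of a hyperelliptic curve $C'$. Every morphism given by forms on $C'$ factors through $\PP^1$, so it is not faithful by Section~\ref{subsec:faithful}. Proposition~\ref{prop:faithful} assumed nothing about the curve beyond its skeleton. Applying it to $C'$, we see that $\Gamma$ must be a symmetric necklace.

Now consider a morphism $C\to\PP^n$ given by sections of a line bundle of degree $4$. If the bundle is canonical, Lemma~\ref{lem:fold} applies. Otherwise its space of sections has dimension $2$ by Riemann--Roch, and the morphism factors through $\PP^1$. In neither case is the tropicalization faithful.
\end{proof}

\end{document}
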